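\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pres}[2]{\langle {#1}\;|\;{#2}\rangle}
\newcommand{\gpres}[1]{\langle {#1}\rangle}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}

\title{The Efficient Finite Groups of Bogley and Williams\\ via Gaussian and Eisenstein Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bogley and Williams determined the structure of the two-generator two-relator groups $J_n(m,k)$, $n=4$ or $6$, showing in particular that they are finite and metabelian when $m\neq0$ and $(m,k)=1$. We give a short proof that handles both values of $n$ together. It identifies each of these finite groups as a split extension of $R/\delta R$ by a cyclic group, where $R$ is the ring of Gaussian or Eisenstein integers and $\delta$ is an explicit element of $R$. The order formula is then the law of cosines. We deduce the whole of the structure theorem, including the non-metacyclic and virtually free cases, as well as the accompanying isomorphism and asphericity classifications.
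\end{abstract}

\section{Introduction}\label{sec:intro}

A presentation with as many relators as generators has the fewest relators that finiteness permits, and when it does define a finite group the reason is often hard to see. Examples have appeared in work on the asphericity of relative presentations $\pres{H,y}{W}$, where $H$ is a group and $W\in H\ast\gpres{y}$. Let $X$ be a $K(H,1)$-complex, and form $Y$ from it by attaching a one-cell for $y$ and a two-cell for $W$, so that $G=\pi_1Y$ is the group presented. When $W$ is not a proper power, the relative presentation is called \emph{aspherical} if $\pi_2(Y,X)=0$; see the survey~\cite{BEW}.

In the classifications of~\cite{BBP,BP,HM}, some presentations were shown to be non-aspherical by coset enumerations, which returned groups of orders such as $272$, $342$ and $4632$. Bogley and Williams~\cite{BW} placed these examples in the family
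\[J_n(m,k)=\pres{t,y}{t^n,\ y^{m-k}t^3y^kt^2},\qquad n=4\text{ or }6,\]
and proved the following four theorems, for which we keep their lettering. Our aim is to give simpler proofs. Throughout the paper $n$ is $4$ or $6$. The first theorem explains where the family comes from.

\begin{maintheorem}[\cite{BW}]\label{thm:asp}
Let $g,h\in H$ satisfy $\gpres{g,h}=\gpres{gh^{-1}}\cong\Z_n$, $gh\neq1$ and $1/\mathrm{o}(g)+1/\mathrm{o}(h)+1/\mathrm{o}(gh^{-1})=1$, and let $G$ be defined by $\mathcal P=\pres{H,y}{y^{m-k}gy^kh}$. Each of these conditions implies the other two:
\begin{enumerate}
\item $\mathcal P$ is aspherical;
\item $m=\pm1$, and $n$ divides $k$ or $m-k$;
\item the natural map $H\to G$ is an isomorphism.
\end{enumerate}
\end{maintheorem}

The central result is the structure theorem.

\begin{maintheorem}[\cite{BW}]\label{thm:structure}
Let $J=J_n(m,k)$, where $m\neq0$.
\begin{enumerate}
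\item[(a)] $J/J''$ is finite.
\item[(b)] $J'=1$ if and only if $nm$ divides one of $k$, $m-k$, $m-2k$; and then $J\cong\Z_{n|m|}$.
\item[(c)] Suppose $(m,k)=1$. Then $J$ is finite and metabelian. If $n\nmid m-2k$ then $J'$ is cyclic, so $J$ is metacyclic. If $n\mid m-2k$ then $J'\cong\Z_c\oplus\Z_c$ for some $c$, and $J$ is not metacyclic unless $c=1$.
\item[(d)] Suppose $(m,k)>1$ and $J'\neq1$. Then $J''$ is free of finite rank at least two, so $J$ is a non-elementary virtually free group.
\end{enumerate}
\end{maintheorem}

The words ``unless $c=1$'' do not appear in~\cite{BW}, but part (b) requires them: $J_n(2,1)$ is cyclic. The other two theorems give the orders and isomorphism types of the groups in part (c). Put $r=n/2$ and $a_n(m,k)=|J'/J''|$.

\begin{maintheorem}[\cite{BW}]\label{thm:orders}
Let $m\geq1$, $(m,k)=1$ and $f(T)=\sum_{j=0}^{r-1}T^{jm}-T^k\sum_{j=0}^{r-2}T^{jm}$, a negative $k$ being read modulo $nm$. Then
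\begin{align*}
a_n(m,k)&=|\mathrm{Res}(f(T),1+T^{rm})|=\prod_{\mu^{rm}=-1}|f(\mu)|\\
&=(n-2)^m+(n-3)^m-2\big((n-2)(n-3)\big)^{m/2}\cos\big((m-2k)\pi/n\big).
\end{align*}
\end{maintheorem}

\begin{maintheorem}[\cite{BW}]\label{thm:isos}
Let $m_i\geq1$ and $(m_i,k_i)=1$ for $i=1,2$. The groups $J_n(m_1,k_1)$ and $J_n(m_2,k_2)$ are isomorphic exactly when $m_1=m_2$ and $k_2$ is congruent modulo $n$ to $k_1$ or to $m_1-k_1$.
\end{maintheorem}

The case $n=4$ has an older history. It is shown in~\cite{BW} that $J_4(m,k)$ is the group $F^{m,k,m-k}$ of Campbell, Coxeter and Robertson, whose order is given in~\cite[Theorem~7.2]{CCR}. For finite quotients of the groups $F^{a,b,c}$, and their relation to Mersenne primes, see Perkel~\cite{Perkel}.

The proof of Theorem~\ref{thm:structure} in~\cite{BW} begins with Reidemeister--Schreier presentations of $J'$ on $nm$ generators. Separately for each $n$, a case analysis on $(m-2k,nm)$ shows that $J'$ is abelian when $(m,k)=1$. Its order is found by developing a resultant formula for bicyclically presented groups and evaluating the resultants. Theorem~\ref{thm:isos} is proved next, by Tietze transformations, and Theorems~\ref{thm:orders} and~\ref{thm:isos} are then both used to finish Theorem~\ref{thm:structure}(c).

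We replace all of this by one explicit isomorphism. Let $\zeta=e^{2\pi i/n}$ and $R=\Z[\zeta]=\Z\oplus\Z\zeta$, and put
\[\alpha=\sum_{j=0}^{r-1}\zeta^j,\qquad \beta=\sum_{j=0}^{r-2}\zeta^j.\]
Thus $\alpha=1+i$, $\beta=1$ when $n=4$, and $\alpha=2\zeta$, $\beta=1+\zeta$ when $n=6$. In both cases
\begin{equation}\label{eq:ab}
\alpha-\zeta\beta=1,\qquad |\alpha|^2=n-2,\qquad |\beta|^2=n-3,\qquad \arg(\alpha/\beta)=\pi/n.
\end{equation}

\begin{maintheorem}\label{thm:model}
Let $m\geq1$ and $(m,k)=1$, and put
\[\delta=\alpha^m-\zeta^k\beta^m,\qquad S=R/\delta R.\]
Then $S$ is a finite (possibly zero) ring in which $\alpha,\beta$ are units, and it has a unit $\lambda$ with $\lambda^m=\zeta$ and $\lambda^k=\alpha/\beta$. There is an isomorphism
\[J_n(m,k)\cong S\rtimes_\lambda\Z_{nm},\]
where a generator of $\Z_{nm}$ acts on the additive group of $S$ as multiplication by $\lambda$. The derived subgroup corresponds to $S$.
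\end{maintheorem}

For example, $J_4(4,1)$ has $\delta=-4-i$, $S=\Z_{17}$, $\lambda=-3$, and $J_6(3,1)$ has $\delta=-2-3\zeta$, $S=\Z_{19}$, $\lambda=-4$. Each $\lambda$ is a primitive root, so these groups, of orders $272$ and $342$, are the affine groups $\mathrm{AGL}(1,17)$ and $\mathrm{AGL}(1,19)$.

The proof is guided by plane geometry. The elements $t$ and $y^m$ generate a quotient of the Euclidean triangle group $(2,4,4)$ or $(2,3,6)$, whose translation lattice is $R$. Conjugation by $y^m$ rotates this lattice by $\zeta$, and conjugation by $y^k$ carries $\beta$ to $\alpha$. The identity $(y^k)^m=(y^m)^k$ therefore kills $\delta$.

Several ingredients are not ours. The description of the two triangle groups is classical~\cite[Chapter~4]{CM}, and the relations that we use to obtain it occur in~\cite[Sections~2 and~3]{BW}. The step that kills $\delta$ adapts, from $\Z$ to $R$, the argument that a cycle of relations $x_j^a=x_{j+1}^b$, with $a,b$ coprime and $|a|\neq|b|$, defines a finite cyclic group (\cite[page~248]{Pride}, \cite[Lemma~3.4]{BW}). For $n=4$ the number $\delta$ appears in~\cite[Section~4]{BW} as a factor of the resultant. The simplification comes from working over $R$ inside the group itself, so that one calculation gives the commutativity, the order and the module structure of $J'$.

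Section~\ref{sec:derived} proves Theorem~\ref{thm:model} directly from the presentation. Theorems~\ref{thm:structure} and~\ref{thm:orders} are deduced in Section~\ref{sec:structure}, Theorem~\ref{thm:isos} in Section~\ref{sec:isos}, and Theorem~\ref{thm:asp} in Section~\ref{sec:asp}. No result of~\cite{BW} is assumed and no machine computation is needed. Beyond textbook material we quote one general fact about asphericity, and only for Theorem~\ref{thm:asp}.

\section{The derived subgroup as a $\Z[\zeta]$-module}\label{sec:derived}

Substituting $y^{-1}$ for $y$ shows that $J_n(m,k)\cong J_n(-m,-k)$, so until Section~\ref{sec:asp} we take $m\geq1$. We use the presentation
\begin{equation}\label{eq:pres}
J=J_n(m,k)=\pres{t,y}{t^n,\ y^{m-k}t^ry^kt^{r-1}}.
\end{equation}
For $n=6$ this is the definition. For $n=4$ it is obtained by substituting $y^{-1}$ for $y$, inverting and cyclically permuting the second relator, and reducing the exponents of $t$ modulo $4$. Abelianizing gives $t=y^m$, so $J/J'\cong\Z_{nm}$ is generated by the image of $y$, and $t$ has order $n$ in $J$.

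Put
\[z=y^m,\qquad u=y^k,\qquad x=tz^{-1}.\]
Since $z$ commutes with $u$ and $t^{2r}=1$, the second defining relation can be written in either of the forms
\begin{equation}\label{eq:forms}
t^{r-1}z=u^{-1}t^ru,\qquad\quad zt^r=ut^{1-r}u^{-1}.
\end{equation}
We first find the translation lattice.

\begin{lemma}\label{lem:lattice}
There is a homomorphism $\gamma\mapsto x^\gamma$ from the additive group of $R$ to $J$ such that $x^1=x$ and
\begin{equation}\label{eq:rot}
zx^\gamma z^{-1}=x^{\zeta\gamma}\qquad(\gamma\in R).
\end{equation}
\end{lemma}

\begin{proof}
As $z^{-1}=t^{-1}x$, the left sides in~\eqref{eq:forms} have inverses $t^{-1}(xt^r)t$ and $t^{r-1}x$. Hence $xt^r$ is conjugate to $t^r$, and $xt^{r-1}$ is conjugate to $t^{r-1}$. Write $x_j=t^jxt^{-j}$. From $(xt^r)^2=1$ we get $x_0x_r=1$, and so $x_{j+r}=x_j^{-1}$ for all $j$.

If $n=4$ then $x_2=x_0^{-1}$ and $1=(xt)^4=x_0x_1x_2x_3=x_0x_1x_0^{-1}x_1^{-1}$. If $n=6$ then $1=(xt^2)^3=x_0x_2x_4$, that is, $x_0x_2=x_1$. Conjugating by $t^3$ gives $x_0^{-1}x_2^{-1}=x_1^{-1}$, so also $x_2x_0=x_1$.

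In both cases $x_0$ commutes with $x_1$, so $x^{a+b\zeta}=x_0^ax_1^b$ ($a,b\in\Z$) defines a homomorphism. In both cases $x_2=x^{\zeta^2}$, because $\zeta^2=-1$ for $n=4$ and $\zeta^2=\zeta-1$ for $n=6$. Therefore $tx^\gamma t^{-1}=x^{\zeta\gamma}$ for all $\gamma$. The same holds with $z=x^{-1}t$ in place of $t$, since $x$ commutes with every $x^\gamma$.
\end{proof}

Next we express the defining relations in terms of the lattice. We do this in an arbitrary group, so that the calculation serves for both directions of the isomorphism.

\begin{lemma}\label{lem:relations}
Let $y$ be an element of a group $\Gamma$, let $z=y^m$ and $u=y^k$, and let $\gamma\mapsto x^\gamma$ be a homomorphism $R\to\Gamma$ satisfying~\eqref{eq:rot}. Then $t=x^1z$ and $y$ satisfy the relations of~\eqref{eq:pres} if and only if
\[z^n=1\qquad\text{and}\qquad ux^\beta u^{-1}=x^\alpha.\]
\end{lemma}

\begin{proof}
By~\eqref{eq:rot} we have $t^j=x^{1+\zeta+\cdots+\zeta^{j-1}}z^j$ for $j\geq1$. Thus $t^n=z^n$, and the first equation of~\eqref{eq:forms} reads $x^\beta z^r=u^{-1}x^\alpha u\,z^r$.
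\end{proof}

In particular $y^{nm}=1$ in $J$. Since $y$ generates $J/J'\cong\Z_{nm}$, its order is exactly $nm$.

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Since $|\alpha|>|\beta|$ we have $\delta\neq0$, so $S$ is finite of order $|\delta|^2$. A maximal ideal of $R$ containing $\delta$ and one of $\alpha,\beta$ would contain both, contrary to $\alpha-\zeta\beta=1$. Hence $\alpha,\beta$ are units of $S$, and $\rho=\alpha/\beta\in S$ satisfies $\rho^m=\zeta^k$. Choose integers $a,b$ with $am+bk=1$ and put $\lambda=\zeta^a\rho^b$. Then $\lambda^m=\zeta$ and $\lambda^k=\rho$. As $\lambda^{nm}=1$, we can form $\Gamma=S\rtimes_\lambda\pres{y}{y^{nm}}$.

In $J$ we have
\begin{equation}\label{eq:sim}
ux^{\beta\gamma}u^{-1}=x^{\alpha\gamma}\qquad(\gamma\in R).
\end{equation}
Indeed, this holds for $\gamma=1$ by the two lemmas, for $\gamma=\zeta$ on conjugating by $z$, and hence for all $\gamma$ by additivity. Applying~\eqref{eq:sim} $m$ times and using $u^m=z^k$, we obtain
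\[x^{\alpha^m\gamma}=u^mx^{\beta^m\gamma}u^{-m}=z^kx^{\beta^m\gamma}z^{-k}=x^{\zeta^k\beta^m\gamma}.\]
So $x^{\delta\gamma}=1$ for all $\gamma\in R$, and $x^\gamma$ is well defined for $\gamma\in S$. In $S$ we may divide by $\beta$, and~\eqref{eq:sim} becomes $ux^\gamma u^{-1}=x^{\rho\gamma}$. Since $y=z^au^b$, it follows that $yx^\gamma y^{-1}=x^{\lambda\gamma}$. Therefore $\gamma\mapsto x^\gamma$, $y\mapsto y$ defines a homomorphism $\Gamma\to J$. It is onto because $t=xz$.

Conversely, the natural map $R\to S\leq\Gamma$ satisfies~\eqref{eq:rot} and the two conditions of Lemma~\ref{lem:relations}, because $\lambda^m=\zeta$, $y^{nm}=1$ and $\lambda^k\beta=\alpha$. This gives a homomorphism $J\to\Gamma$. Its image contains $y$ and $1\in S$, hence also $\zeta\in S$, so it is onto. As $\Gamma$ is finite, both maps are isomorphisms. Finally $\Gamma'\leq S$, and equality holds because both subgroups have index $nm$.
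\end{proof}

When $m$ and $k$ have a common factor we adjoin a root to $y$. This recovers~\cite[Corollary~3.3]{BW}.

\begin{corollary}\label{cor:free}
If $d=(m,k)$, then $J'$ is a free product of $d$ copies of the finite abelian group $J_n(m/d,k/d)'$.
\end{corollary}

\begin{proof}
Write $J_n(m/d,k/d)=S\rtimes_\lambda\gpres{y_0}$, where $y_0$ is the second generator in~\eqref{eq:pres}. Adding a generator $y$ and the relation $y^d=y_0$ produces $J$. Thus $J$ is the quotient of $S\ast\pres{y}{y^{nm}}$ by the relations saying that $y^d$ acts on $S$ as $\lambda$.

Let $P=S_0\ast\cdots\ast S_{d-1}$ be a free product of copies of $S$. Let $y$ act on $P$ by sending $S_j$ identically to $S_{j+1}$ for $j<d-1$, and $S_{d-1}$ to $S_0$ by multiplication by $\lambda$. Then $y^d$ acts as $\lambda$ on each factor, so $y^{nm}$ acts trivially. Eliminating $S_j=y^jS_0y^{-j}$ ($0<j<d$) from the natural presentation of $P\rtimes\pres{y}{y^{nm}}$ leaves the above presentation of $J$. Hence $J\cong P\rtimes\Z_{nm}$, and $J'=P$ because $|J/J'|=nm$.
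\end{proof}

It follows that $a_n(m,k)=a_n(m/d,k/d)^d$. (In the introduction of~\cite{BW} the exponent $d$ is misprinted as a factor.)

\section{The order and structure of $J_n(m,k)'$}\label{sec:structure}

By~\eqref{eq:ab}, the argument of $\alpha^m/(\zeta^k\beta^m)$ is
\[\phi=(m-2k)\pi/n.\]

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
Theorem~\ref{thm:model} and the law of cosines give
\begin{equation}\label{eq:cos}
a_n(m,k)=|\delta|^2=|\alpha|^{2m}+|\beta|^{2m}-2|\alpha\beta|^m\cos\phi,
\end{equation}
which is the stated closed form. The resultant is, up to sign, the product of $f(\mu)$ over the roots of $\mu^{rm}=-1$. For such a root, $\mu^m$ is $\zeta$, $\bar\zeta$ or (when $n=6$) $-1$. In the last case $f(\mu)=1$. As $\mu$ runs through the $m$th roots of $\zeta$, the power $\mu^k$ runs through the $m$th roots of $\zeta^k$, so these roots contribute $\prod(\alpha-\mu^k\beta)=\delta$. Their complex conjugates contribute $\bar\delta$.
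\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
(a) This follows from Corollary~\ref{cor:free} and $J/J'\cong\Z_{nm}$.

\smallskip
(b) Dividing $m$ and $k$ by $(m,k)$ does not affect the divisibility conditions, nor, by Corollary~\ref{cor:free}, whether $J'=1$. So assume $(m,k)=1$. Then $nm\mid k$ or $nm\mid m-k$ forces $m=1$, while $nm\mid m-2k$ forces $m$ to be an even divisor of $2$. We must therefore show that $|\delta|=1$ exactly when either $m=1$ and $k\equiv0,1\pmod n$, or $m=2$ and $2n\mid m-2k$.

We have $|\delta|\geq|\alpha|^m-|\beta|^m$, with equality if and only if $\phi\in2\pi\Z$, that is, $2n\mid m-2k$. This lower bound increases strictly with $m$ and equals $1$ at $m=2$, which settles $m\geq2$. If $m=1$ then $\delta=1$ for $k=1$. So by~\eqref{eq:cos}, $|\delta|=1$ if and only if $\cos((1-2k)\pi/n)=\cos(\pi/n)$, that is, $k\equiv0,1\pmod n$.

\smallskip
(c) By Theorem~\ref{thm:model}, $J$ is finite and $J'\cong S$ is abelian. Note that $\alpha^2$ is $n-2$ times a power of $\zeta$. In particular $2$ is a unit of $S$, so $|S|$ is odd.

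Suppose that $n\mid m-2k$. Then $m$ is even, so $\alpha^m=\epsilon(n-2)^{m/2}$ for a power $\epsilon$ of $\zeta$. Since $\phi\in\pi\Z$, we get $\delta=\epsilon c$, where
\[c=(n-2)^{m/2}-(-1)^{(m-2k)/n}(n-3)^{m/2}.\]
Hence $J'\cong R/cR\cong\Z_c\oplus\Z_c$. A metacyclic group has cyclic derived subgroup, so $J$ is not metacyclic if $c>1$.

It remains to show that if the additive group of $S$ is not cyclic then $n\mid m-2k$. In that case $S$ maps onto $\Z_p\oplus\Z_p$ for some prime $p$, which must be odd. As $R\cong\Z^2$, the composite $R\to\Z_p\oplus\Z_p$ has kernel $pR$, so $\delta\in pR$. Thus the ring $R/pR$ is a quotient of $S$, and complex conjugation acts on it. By~\eqref{eq:ab} we have $\alpha\bar\beta=\zeta\bar\alpha\beta$, so $\rho=\alpha/\beta$ satisfies $\rho=\zeta\bar\rho$ in $R/pR$. In this ring, therefore,
\[\zeta^k=\rho^m=\zeta^m\bar\rho^{\,m}=\zeta^{m-k}.\]
But $|\zeta^k-\zeta^{m-k}|\leq2$, whereas non-zero elements of $pR$ have modulus at least $p\geq3$. So $\zeta^k=\zeta^{m-k}$ in $R$, and $n\mid m-2k$.

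\smallskip
(d) By Corollary~\ref{cor:free}, $J'$ is a free product of $d=(m,k)\geq2$ copies of an abelian group of order $N>1$. We saw in (c) that $N$ is odd, so $N\geq3$. Regard $J'$ as the fundamental group of a star-shaped graph of groups, with trivial group at the centre and the $d$ factors at the leaves. The subgroup $J''$ is the kernel of the map onto the direct product of the factors, so it has index $N^d$ and acts freely on the Bass--Serre tree~\cite{Serre}. The quotient graph has $dN^d$ edges and $N^d+dN^{d-1}$ vertices. Hence $J''$ is free of rank
\[1+N^{d-1}\big((d-1)N-d\big)\geq4.\qedhere\]
\end{proof}

\section{Isomorphisms}\label{sec:isos}

The point is that $\delta$ depends on $k$ only through its residue modulo $n$.

\begin{proof}[Proof of Theorem~\ref{thm:isos}]
If the groups are isomorphic, their abelianizations show that $m_1=m_2=m$, say. Then~\eqref{eq:cos} gives $m-2k_1\equiv\pm(m-2k_2)\pmod{2n}$, which is the stated condition.

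For the converse, first note (as in~\cite{BW}) that inverting both generators, and then both relators, gives $J_n(m,k)\cong J_n(m,m-k)$. So we may assume $k_1\equiv k_2\pmod n$. The two groups are then $S\rtimes_{\lambda_1}\Z_{nm}$ and $S\rtimes_{\lambda_2}\Z_{nm}$ for the same ring $S$. Each $\lambda_i$ generates the same group of units $\gpres{\zeta,\alpha/\beta}$, whose order $e$ divides $nm$. Thus $\lambda_2=\lambda_1^j$ with $(j,e)=1$. Every unit of $\Z_e$ lifts to a unit of $\Z_{nm}$, so we may take $(j,nm)=1$. Replacing the generator of $\Z_{nm}$ by its $j$th power turns the first semidirect product into the second.
\end{proof}

\section{Finite subgroups and asphericity}\label{sec:asp}

We use the following consequence of a theorem of Serre: if a relative presentation with coefficient group $H$ has $\pi_2(Y,X)=0$, then $H\to G$ is injective and every finite subgroup of $G$ is conjugate into $H$ (\cite[(0.4)]{BP}, \cite[Section~2.1]{BEW}). The last paragraph of the proof below specializes an argument from~\cite[Section~2.3]{BEW}.

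\begin{proof}[Proof of Theorem~\ref{thm:asp}]
The hypotheses give $\{\mathrm{o}(g),\mathrm{o}(h)\}=\{2,4\}$ if $n=4$ and $\{2,3\}$ if $n=6$. Hence $\{g,h\}=\{t^3,t^2\}$ for some generator $t$ of $C=\gpres{g,h}$. Interchanging $g$ with $h$ and $k$ with $m-k$ only permutes the relator cyclically, and preserves condition~2, so we may assume $g=t^3$ and $h=t^2$.

If $m=0$ then $g$ is conjugate in $G$ to $h^{-1}$, which has a different order in $H$. So $H\to G$ is not injective and all three conditions fail. Let $m\neq0$. The relator is not a proper power, since $g\neq h^{\pm1}$. The element $t$ has order $n$ in $J=J_n(m,k)$, so $G=H\ast_CJ$. Condition~3 therefore says that $J=C$, or equivalently that $|m|=1$ and $J'=1$. By Theorem~\ref{thm:structure}(b) this is condition~2.

Suppose that $\mathcal P$ is aspherical. A finite subgroup of $J$ is conjugate into $H$, so it fixes vertices of both types in the Bass--Serre tree of $H\ast_CJ$. It therefore fixes an edge, and has order at most $n$. Applied to $\gpres{y}$, which has order $n|m|$, this gives $|m|=1$. Then $J$ itself is finite by Theorem~\ref{thm:model}, so $J=C$.

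Finally, suppose that $J=C$, so $G=H$. The preimage $\widetilde X$ of $X$ in the universal cover $\widetilde Y$ is then contractible. Hence $H_1(\widetilde Y,\widetilde X)=0$ and $\pi_2(Y,X)\cong H_2(\widetilde Y,\widetilde X)$. These are the cokernel and the kernel of the relative cellular boundary map $\partial\colon\Z G\to\Z G$, which is right multiplication by the Fox derivative of the relator with respect to $y$. That derivative lies in $\Z C$, as $y,g,h\in C$. So $\partial$ is a direct sum of copies of an endomorphism of $\Z C\cong\Z^n$. Being surjective it is injective, and $\pi_2(Y,X)=0$.
\end{proof}

\end{document}
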